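\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\prop}[1]{\medskip\noindent{\bf Proposition #1}~}
\newcommand{\pf}{\smallskip\noindent{\it Proof:}~}
\newcommand{\eop}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}
\title{Classification of the non-isospectral Ablowitz-Ladik equations\\ with infinitely many symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which linear combinations of non-isospectral and isospectral
Ablowitz-Ladik flows have infinitely many symmetries, either local or
built from the flows. For constant coefficients, the known single flows
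are joined by a new countable family, indexed by plane trees of diameter
at most four. We give the symmetries of this family, which are exponential
in time, and their Lie algebra. For time-dependent coefficients, all such
equations come from an explicit system of ordinary differential equations.
Every other equation has only one local symmetry and at most four
symmetries built from the flows.
\end{abstract}

\section{Introduction}

An infinite algebra of symmetries is a standard mark of integrability.
Isospectral equations usually have one, which can be produced from master
symmetries \cite{Fu,MBCF}. For non-isospectral equations few examples are
known, although these equations also have Lax pairs.

The Ablowitz-Ladik (AL) spectral problem \cite{AL} has isospectral flows
$K^{(j)}$ and non-isospectral flows $\sigma^{(j)}$ for all $j\in\ZZ$.
Zhang, Ning, Bi and Chen \cite{ZNBC} showed that each single equation
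$u_t=\sigma^{(l)}$ has infinitely many symmetries, polynomial in $t$.
Their construction was carried over to the four-potential AL hierarchy
\cite{ZC} and to the Ragnisco-Tu hierarchy \cite{CDZ}, again for one
flow at a time. The authors of \cite{CDZ} remark that this property is
very rare. As far as we know, the equations which have it have not been
determined.

Here we solve this problem for all finite combinations
\begin{equation}
u_t=\sum_j a_j(t)\,\sigma^{(j)}+\sum_j b_j(t)\,K^{(j)} .
\label{eq}
\end{equation}
We consider all local symmetries, with arbitrary explicit dependence on
the lattice site, and all symmetries which are combinations of the flows,
as in \cite{ZNBC}. The answer is the same for the two classes, and it does
not depend on the $b_j$. Let $a(z)=\sum a_jz^j\neq0$ have constant
coefficients. We prove that \eqref{eq} has infinitely many symmetries if
and only if, possibly after replacing $z$ by $1/z$,
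\begin{quote}\it
either $a$ is a monomial, or $a$ is a polynomial with simple nonzero roots
$z_i$, and all ratios of the numbers $z_i\,a_z(z_i)$ are positive and
rational.
\end{quote}
The monomial case with $b_j=0$ is that of \cite{ZNBC}. The second case
gives infinitely many inequivalent equations in each order $l\ge2$.
For example, if $\rho\neq0$, then
\[
u_t=\sigma^{(2)}+(\rho-1)\sigma^{(1)}-\rho\,\sigma^{(0)}
\]
has infinitely many symmetries exactly when $\rho$ is a positive rational
number. We also solve the problem for time-dependent $a_j$.

Some of the algebra involved is known in other settings. Chang \cite{Ch}
classified the finite-dimensional subalgebras of the Witt algebra. For
$b_j=0$, our symmetries $\eta_0,\eta_1$ span one of his two-dimensional
subalgebras. Infinite-dimensional subalgebras are described through
polynomial substitutions in \cite{BB,BI}, and our use of L\"uroth's theorem
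is in the same spirit. The polynomials of trees of diameter four are well
studied \cite{Ko,LZ}, and deformations of rational maps through their
critical values appear in \cite{KK}. Reducing a symmetry to its lowest
term is a standard device of the perturbative approach \cite{MNW}.

Sec.~2 fixes notation. Sec.~3 reduces both classes of symmetries to
transport equations in the spectral parameter. Sec.~4 contains the
classification, and Sec.~5 gives the Lie algebras. The proof of
Proposition 3.2 is in the Appendix.

\section{Basic notations}

Let $u_n=(Q_n,R_n)^T$ be a finitely supported complex sequence, let
$\mu_n=1-Q_nR_n$, and let $E$ be the shift $n\mapsto n+1$. A vector field
is a formal series $G=G_1+G_2+\cdots$, where $G_k$ is a homogeneous
polynomial map of degree $k$ on the space of such sequences. Thus
$G|_{u=0}=0$, as in \cite{ZNBC}, and analytic fields are included through
their Taylor series. All coefficients are analytic functions of $t$ on an
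open interval. We call $G$ {\it local} if, for some $N$, its $n$th
component involves only $u_{n-N},\dots,u_{n+N}$ for every $n$. The
coefficients may depend on $n$ in any way.

The Gateaux derivative and the Lie product are
\[
F'[G]=\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}F(u+\varepsilon G),
\qquad \lb F,G\rb=F'[G]-G'[F].
\]
A {\it symmetry} of $u_t=X$ is a vector field $G$ such that
\begin{equation}
\partial_tG=\lb X,G\rb ,
\label{sym}
\end{equation}
where $\partial_t$ acts on the explicit time dependence.

Let $\Lambda$ be the ring of Laurent polynomials $f=\sum f_j(t)z^j$ with
analytic coefficients. The {\it top degree} of $f\ne0$ is the largest $j$
with $f_j\not\equiv0$. We write
\[
x=1/z,\qquad \delta=2z\,\partial_z=-2x\,\partial_x .
\]

\section{General non-isospectral AL equations}

The AL spectral problem is
\[
E\phi=\begin{pmatrix}\lambda&Q_n\\R_n&\lambda^{-1}\end{pmatrix}\phi ,
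\]
and $z$ will play the role of $\lambda^2$. Its recursion operator
\cite{ZNBC} acts on $Y=(y,\tilde y)^T$ by
\begin{equation}
(LY)_n=\begin{pmatrix}
y_{n+1}-Q_np_{n+1}-\mu_nQ_{n+1}q_{n+1}\\
\tilde y_{n-1}+R_np_n+\mu_nR_{n-1}q_n\end{pmatrix},
\label{L}
\end{equation}
where
\begin{equation}
p_n=\sum_{k<n}(R_ky_{k+1}+Q_k\tilde y_{k-1}),\qquad
q_n=\sum_{k<n}\frac{R_ky_k+Q_k\tilde y_k}{\mu_k}.
\label{pq}
\end{equation}
The flows are $K^{(j)}=L^jK^{(0)}$ and $\sigma^{(j)}=L^j\sigma^{(0)}$ for
$j\in\ZZ$, with $K^{(0)}=(Q_n,-R_n)^T$ and $\sigma^{(0)}=(2n+1)K^{(0)}$.

We use three known facts \cite{ZNBC,GHMT}. First, the $K^{(j)}$ are local.
Second, the exchange $Q\leftrightarrow R$ turns $L$ into $L^{-1}$, and hence
turns $K^{(j)},\sigma^{(j)}$ into $-K^{(-j)},-\sigma^{(-j)}$. Third, by
\cite[Proposition 4.2]{ZNBC},
\begin{equation}
\begin{gathered}
\lb K^{(i)},K^{(j)}\rb=0,\qquad \lb K^{(i)},\sigma^{(j)}\rb=2iK^{(i+j)},\\
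\lb\sigma^{(i)},\sigma^{(j)}\rb=2(i-j)\sigma^{(i+j)} .
\end{gathered}
\label{alg}
\end{equation}
The proof of \eqref{alg} normalizes the Lax matrices by their values at
$u=0$. With the sums \eqref{pq}, these are their values far to the left of
the support of $u$.

For $f,v\in\Lambda$ put $K_f=\sum f_jK^{(j)}$ and
$\sigma_v=\sum v_j\sigma^{(j)}$. The linear part of $\sigma_v+K_f$ is
\begin{equation}
\diag\bigl(v(E)(2n+1)+f(E),\ -v(E^{-1})(2n+1)-f(E^{-1})\bigr),
\label{lin}
\end{equation}
so this field determines $v$ and $f$. Equation \eqref{eq} reads
\[
u_t=X,\qquad X=\sigma_a+K_b,\qquad a,b\in\Lambda .
\]
Let $\cS$ be the Lie algebra of its symmetries of the form $\sigma_v+K_f$.
Define
\[
\cD=\partial_t+a\,\delta,\qquad \cI=\{f\in\Lambda:\ \cD f=0\}.
\]
Thus $\cI$ is the ring of Laurent polynomial first integrals of
$z_t=2z\,a(z,t)$.

\prop{3.1}{\it The field $\sigma_v+K_f$ is a symmetry of \eqref{eq} if and
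only if
\begin{equation}
\cD v=v\,\delta a,\qquad \cD f=v\,\delta b .
\label{det}
\end{equation}}

\pf By \eqref{alg} we have
\begin{equation}
\lb\sigma_a+K_b,\sigma_v+K_f\rb
=\sigma_{v\delta a-a\delta v}+K_{v\delta b-a\delta f}.
\label{br}
\end{equation}
Substitute this into \eqref{sym}. \eop

The {\it order} of \eqref{eq} is the largest $l=|j|$ with
$a_j\not\equiv0$. If $a=a_0(t)$, then $\cI$ contains
$z^j\exp(-2j\int a_0\,dt)$ for every $j$, so there are infinitely many
symmetries. We set this case aside. Using the exchange
$Q\leftrightarrow R$, {\it we assume from now on that $l\ge1$ and
$a_l\not\equiv0$.}

\prop{3.2}{\it The local symmetries of \eqref{eq} are exactly the fields
$K_f$ with $f\in\cI$.}\medskip

These fields are symmetries by Proposition 3.1. The converse is proved in
the Appendix.

\section{Equations with infinitely many symmetries}

\subsection{Time-dependent coefficients}

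\prop{4.1}{\it Equation \eqref{eq} is of exactly one of two types.
\begin{itemize}
\item[\rm(A)] $\cI=\CC$. Every local symmetry is a constant multiple of
$K^{(0)}$, and $\dim\cS\le4$.
\item[\rm(B)] $\cI=\CC[H]$, where $H$ is a polynomial in $x$ of degree
$d\ge1$ whose leading coefficient never vanishes. Then $a$ has no negative
powers of $z$, and the local symmetries have the basis
\begin{equation}
\gamma_m=K_{H^m},\qquad m=0,1,2,\dots .
\label{gamma}
\end{equation}
\end{itemize}}

\pf The statements on local symmetries follow from Proposition 3.2.

Suppose that $\cI=\CC$. Let $\mathcal W$ be the space of solutions
$v\in\Lambda$ of $\cD v=v\,\delta a$. From
$\cD\delta=\delta\cD-(\delta a)\delta$ we get, for $v\in\mathcal W$,
\[
\cD\begin{pmatrix}v\\ \delta v\\ \delta^2v\end{pmatrix}
=\begin{pmatrix}\delta a&0&0\\ \delta^2a&0&0\\
\delta^3a&\delta^2a&-\delta a\end{pmatrix}
\begin{pmatrix}v\\ \delta v\\ \delta^2v\end{pmatrix}.
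\]
The matrix has trace zero, so the Wronskian
$W(v_1,v_2,v_3)=\det(\delta^{i-1}v_j)$ of three elements of $\mathcal W$
lies in $\cI$. If it vanishes, then $v_1,v_2,v_3$ are linearly dependent
at a given time $t_0$. The same relation then holds for all $t$, because an
element of $\mathcal W$ vanishing at $t_0$ has all its $t$-derivatives
zero there. Hence, for independent $v_1,v_2$, the linear map
$v\mapsto W(v_1,v_2,v)$ from $\mathcal W$ to $\CC$ has a two-dimensional
kernel. So $\dim\mathcal W\le3$. The map $\sigma_v+K_f\mapsto v$ from
$\cS$ to $\mathcal W$ has kernel $\CC K^{(0)}$, which gives $\dim\cS\le4$.

Now suppose that $f\in\cI$ is not constant, so that it depends on $z$. Let
$r$ be its top degree. The coefficient of $z^{l+r}$ in $\cD f$ is
$2ra_lf_r$, so $r=0$ and $f$ is a polynomial in $x$. If $a$ had a negative
power of $z$, the lowest term of $a\,\delta f$ could not be cancelled by
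$f_t$. Hence $a$ is a polynomial in $z$.

On formal Laurent series in $z$, the equation $\cD f=0$ is now the
triangular system
\[
\dot f_k+2ka_0f_k+2\sum_{j=1}^l(k-j)a_jf_{k-j}=0 .
\]
Every $g\in\CC((z))$ is therefore the value at $t_0$ of a unique solution
$\Phi g$. If $g\neq0$, the lowest coefficient of $\Phi g$ never vanishes.
Since $\cD$ is a derivation, $\Phi$ is a ring homomorphism.

Let $\cI_0\subset\CC[x]$ be the ring of values of $\cI$ at $t_0$. By the
theorem of L\"uroth and Noether \cite[Ch.~1]{Sc}, a field between $\CC$ and
$\CC(x)$ which contains a nonconstant polynomial is generated by a
polynomial. So the fraction field of $\cI_0$ is $\CC(h)$ with $h\in\CC[x]$.
As $h$ maps $\CC$ onto $\CC$, we have
$\cI_0\subset\CC(h)\cap\CC[x]=\CC[h]$.

Put $H=\Phi h$. It is a quotient of two elements of $\cI$, hence rational
in $x$ for each $t$. Choose a nonconstant $g=F(h)\in\cI_0$, with $F$ a
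polynomial. Then $F(H)=\Phi g$ is a polynomial in $x$, so $H$ has no pole
at finite $x$. Thus $H\in\cI$ and $\cI=\CC[H]$. \eop

In particular, an equation containing flows $\sigma^{(j)}$ with both signs
of $j$ is of type (A). The bound $4$ is attained by
$X=\sigma^{(1)}+\sigma^{(-1)}$. Indeed, $\lb X,\cdot\rb$ preserves the span of
$\sigma^{(1)},\sigma^{(0)},\sigma^{(-1)},K^{(0)}$, and on this span \eqref{sym} is
a linear system of four ordinary differential equations.

To list the equations of type (B), put
\[
P=x^la=a_l+a_{l-1}x+\dots+a_0x^l,\qquad \Pi=x^{1-l}H_x .
\]
Then $\cD H=0$ becomes
\begin{equation}
H_t=2P\,\Pi .
\label{loew}
\end{equation}
For $d\ge l$, let $V_{l,d}$ be the span of $1,x^l,x^{l+1},\dots,x^d$.

\prop{4.2}{\it For an equation of type {\rm(B)} we have $d\ge l$,
$H\in V_{l,d}$ and $\Pi(0,t)\not\equiv0$. Wherever $\Pi(0,t)\ne0$,
\begin{equation}
a_{l-j}=\frac{a_l}{j!}\,\partial_x^{\,j}
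\Bigl(\frac{\Pi(0,t)}{\Pi(x,t)}\Bigr)\Big|_{x=0},\qquad 1\le j\le l-1 .
\label{coef}
\end{equation}

Conversely, choose any analytic functions $a_0$ and $a_l\not\equiv0$, and
any $h\in V_{l,d}$ with nonzero coefficient of $x^l$. Then \eqref{loew} and
\eqref{coef} have a unique solution $H\in V_{l,d}$ near $t_0$ with
$H|_{t=t_0}=h$. The resulting equation \eqref{eq} is of type {\rm(B)} for
every $b$.}

\pf Let $c(t)x^k$ be the lowest nonzero term of $H$ with $k>0$. The right
side of \eqref{loew} begins with $2ka_lc\,x^{k-l}$. The left side contains
only $x^0$ and powers $x^j$ with $j\ge k$. Hence $k=l$.

Now $P\Pi$ has degree at most $d$. It lies in $V_{l,d}$ if and only if
$P\Pi\equiv a_l\Pi(0,t)$ modulo $x^l$, which is \eqref{coef}. This proves
the first part. It also shows that, when $P$ is defined by \eqref{coef},
equation \eqref{loew} is an analytic system of ordinary differential
equations on the open subset $\Pi(0)\ne0$ of $V_{l,d}$. Its solution is a
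nonconstant element of $\cI$. \eop

Thus, away from a discrete set of times, the non-isospectral part of every
equation of type (B) is given by two free functions and one polynomial. By
\eqref{loew}, $H_t$ vanishes at the nonzero critical points of $H$. The
corresponding critical values stay fixed while $H(0,t)$ moves.

For example, for $t>0$ the equation
$u_t=\frac12(t^{-7}-t)\sigma^{(2)}+t^{-4}\sigma^{(1)}$ has the symmetries
$K_{H^m}$ with
\[
H=3x^4-8t^{-3}x^3+6(t^{-6}-t^2)x^2+3t^4+6t^{-4}-t^{-12},
\]
as substitution into \eqref{loew} shows.

\subsection{Constant coefficients and plane trees}

The next proposition is our main result.

\prop{4.3}{\it Let $a$ be independent of $t$, and let $b\in\Lambda$ be
arbitrary. Equation \eqref{eq} is of type {\rm(B)} in exactly two cases.
\begin{itemize}
\item[\rm(i)] $a=a_lz^l$. Then one can take $H=z^{-l}+2la_lt$.
\item[\rm(ii)] $a$ is a polynomial with $l$ distinct nonzero roots
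$z_1,\dots,z_l$, and the numbers
\begin{equation}
w_i=-\frac{a_0}{z_i\,a_z(z_i)},\qquad i=1,\dots,l,
\label{w}
\end{equation}
are positive and rational. Write $w_i=m_i/d$, where $d$ is the least common
denominator. Then one can take
\begin{equation}
H=e^{\kappa t}h,\qquad h=\prod_{i=1}^l(1-z_ix)^{m_i},\qquad \kappa=2da_0 .
\label{H}
\end{equation}
\end{itemize}}

\pf We first note that, for any polynomial $a$ with simple nonzero roots,
\begin{equation}
-\frac{a_0}{a(z)}=\sum_i\frac{w_iz_i}{z-z_i}.
\label{parfrac}
\end{equation}
Setting $z=0$ gives $\sum w_i=1$. So the condition in (ii) is the one
stated in the Introduction, and it implies $\sum m_i=d$ and
$\gcd(m_1,\dots,m_l)=1$.

In case (i), $\cD H=0$ is immediate. In case (ii), \eqref{parfrac} gives
\[
\frac{\delta h}{h}=2\sum_i\frac{m_iz_i}{z-z_i}=-\frac{\kappa}{a},
\]
so again $\cD H=0$. Both cases are therefore of type (B).

Conversely, let $\cI=\CC[\widehat H]$, with $\widehat H$ of degree
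$\hat d$ in $x$. As $a$ is independent of $t$, the derivative
$\widehat H_t$ lies in $\cI$. Its degree is at most $\hat d$, so
\[
\widehat H_t=\hat\kappa\widehat H+c
\]
for some constants $\hat\kappa,c$. The leading coefficient in \eqref{loew}
gives $\hat\kappa=2\hat da_0$.

If $a_0=0$, then \eqref{loew} reads $2P\Pi=c$. Both factors are nonzero
polynomials in $x$, so both have degree zero. Hence $a=a_lz^l$ and
$\hat d=l$.

If $a_0\ne0$, add a constant to $\widehat H$ to make $c=0$. Then
$\widehat H=e^{\hat\kappa t}\hat h(x)$ and
$\delta\hat h/\hat h=-\hat\kappa/a$. In $z\ne0$ the left side has only
simple poles. They lie at the zeros of $\hat h$, with residue $2z$ times
the multiplicity. So every root $z_i$ of $a$ is simple, and is a zero of
$\hat h$ of multiplicity $\hat dw_i$. Thus every $\hat dw_i$ is a positive
integer. This gives (ii), and $d$ divides $\hat d$.

In both cases the $H$ of the statement is a nonconstant element of
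$\CC[\widehat H]$ of degree at most $\hat d$. It therefore generates $\cI$.
\eop

To enumerate case (ii), we use the following form of the Riemann existence
theorem \cite[Ch.~2]{LZ}. Consider nonconstant polynomials $h(x)$ whose
critical values lie in $\{0,1\}$, up to affine changes of $x$. The map
$h\mapsto h^{-1}([0,1])$ is a bijection from these onto the bicolored plane
trees. The black vertices are the zeros of $h$, the white vertices are the
zeros of $h-1$, and degrees of vertices equal multiplicities.

\prop{4.4}{\it Let $l\ge2$. Up to the scalings $a(z)\mapsto c\,a(\rho z)$
with $c,\rho\in\CC^*$, the polynomials in case {\rm(ii)} are in bijection
with the cyclic sequences $(m_1,\dots,m_l)$ of positive integers with
greatest common divisor $1$. In particular, any $l$ distinct such integers
give exactly $(l-1)!$ classes.}

\pf For $h$ as in \eqref{H}, equation \eqref{loew} gives
\begin{equation}
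h_x=\mathrm{const}\cdot x^{l-1}\prod_i(1-z_ix)^{m_i-1}.
\label{hx}
\end{equation}
Since $h(0)=1$, the critical values of $h$ lie in $\{0,1\}$. Its tree has
$l$ black vertices, of degrees $m_i$, and a white vertex of degree $l$ at
$x=0$. All other white vertices are leaves. Such a tree is determined by
the cyclic order of the $m_i$ around the central white vertex.

Conversely, take the polynomial $h$ of such a tree and put the central
vertex at $x=0$. This fixes $h=\prod(1-z_ix)^{m_i}$ up to a scaling of $x$.
Counting the $d-1$ zeros of $h_x$ gives \eqref{hx}. So, for
$a=\prod(z-z_i)$, the function $a\,\delta h/h$ is a nonzero constant.
Comparing residues shows that the $w_i$ are proportional to the $m_i$, so
$w_i=m_i/d$. The two constructions are mutually inverse. \eop

For $l=2$ the complete list is $a=(z-m_2)(z+m_1)$, with $m_1,m_2$ coprime.
That is,
\begin{equation}
\begin{gathered}
u_t=\sigma^{(2)}+(m_1-m_2)\sigma^{(1)}-m_1m_2\,\sigma^{(0)}+K_b,\\
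H=e^{-2m_1m_2(m_1+m_2)t}(1-m_2x)^{m_1}(1+m_1x)^{m_2}.
\end{gathered}
\end{equation}
The first local symmetry after $K^{(0)}$ involves $u_{n\pm(m_1+m_2)}$, so its
range is unbounded among equations of order two. For instance,
$u_t=\sigma^{(2)}+\sigma^{(1)}-2\sigma^{(0)}$ has the symmetry
\[
\gamma_1=e^{-12t}\bigl(K^{(0)}-3K^{(-2)}+2K^{(-3)}\bigr),
\]
which can be checked directly from \eqref{alg}.

In every order $l\ge2$, the sequence $(m,1,\dots,1)$ gives an equation with
integer coefficients:
\[
a=(z-1)\sum_{j=0}^{l-1}\binom{m+j-1}{j}z^{l-1-j},\qquad
h=(1-x)^m\sum_{j=0}^{l-1}\binom{m+j-1}{j}x^j .
\]
Indeed, the last sum is a truncation of $(1-x)^{-m}$, so $h=1+O(x^l)$.
Then $h_x$ is divisible by $x^{l-1}(1-x)^{m-1}$, and comparing degrees
gives \eqref{hx}.

\section{Symmetries of the new equations and Lie algebra}

We now find all of $\cS$. For an equation of type (B) with $a$ and $b$
independent of $t$, take $H$ from Proposition 4.3 and put
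\begin{equation}
\eta_m=\sigma_{aH^m}+K_{bH^m},\qquad m=0,1,2,\dots .
\label{eta}
\end{equation}

\prop{5.1}{\it For such an equation the fields $\eta_m,\gamma_m$, $m\ge0$,
form a basis of $\cS$, with one exception. If $a=a_lz^l+a_0$ with
$a_0\ne0$, and $b$ takes the same value $c$ at all roots of $a$, then the
basis has one more element, $\sigma_{a/H}+K_{(b-c)/H}$.}

\pf Put $g_1=v/a$ and $g_2=f-bg_1$. Then \eqref{det} is equivalent to
$\cD g_1=\cD g_2=0$. Let $g$ be either function. Its values at different
times span a finite-dimensional space of rational functions of $z$. This
space is invariant under $a\delta$, because $a\,\delta g=-g_t$. Hence
$g=e^{-ta\delta}g_0$, where $g_0$ is a sum of rational generalized
eigenfunctions of $a\delta$.

Locally $a\delta=d/d\theta$, where $\theta=\int dz/(2za)$. A generalized
eigenfunction has the form $e^{\nu\theta}\pi(\theta)$ with $\pi$ a nonzero
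polynomial. If it is rational, so is $e^{\nu\theta}$, as one sees by
applying $a\delta-\nu$ repeatedly.

In case (i), $\theta$ is a multiple of $z^{-l}$. So $\nu=0$ and
$g_1,g_2\in\CC[H]$, as required.

In case (ii), $\theta=-\kappa^{-1}\log h$. A power $h^s$ is rational only for
$s\in\ZZ$, since $\gcd(m_i)=1$, and then $\pi$ must be constant. So
$g_1,g_2\in\CC[H,H^{-1}]$. The functions $e^{s\kappa t}$ are independent,
so each power of $H$ can be treated separately. Let $g_1=c_1H^s$ and
$g_2=c_2H^s$, not both zero, with $s<0$. We need $c_1ah^s$ and
$(c_1b+c_2)h^s$ to be regular at every $z_i$. This holds exactly when
$c_1\ne0$, $s=-1$, all $m_i=1$ and all $b(z_i)=-c_2/c_1$. Finally, all
$m_i=1$ means $h=P/a_l\in V_{l,l}$, that is, $a=a_lz^l+a_0$. \eop

\prop{5.2}{\it In case {\rm(ii)},
\begin{equation}
\lb\eta_m,\eta_s\rb=\kappa(s-m)\eta_{m+s},\qquad
\lb\eta_m,\gamma_s\rb=\kappa s\,\gamma_{m+s},\qquad
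\lb\gamma_m,\gamma_s\rb=0 .
\label{new}
\end{equation}
This algebra is generated by $\eta_0,\eta_1,\eta_2,\gamma_0,\gamma_1$.
In case {\rm(i)}, the relations \eqref{new} hold with $\kappa$ replaced by
$2la_l$ and $m+s$ replaced by $m+s-1$.}

\pf From \eqref{br} and $a\,\delta H=-H_t$ we obtain
\[
\lb\eta_m,\eta_s\rb=(s-m)(\sigma_{aF}+K_{bF}),\qquad
\lb\eta_m,\gamma_s\rb=sK_F,\qquad F=H^{m+s-1}H_t ,
\]
for $m+s\ge1$. Both products vanish for $m=s=0$. Now $H_t=\kappa H$ in case
(ii) and $H_t=2la_l$ in case (i). Repeated products with $\eta_1$ produce
the remaining basis elements from $\eta_2$ and $\gamma_1$. \eop

For $a=z^l$ and $b=0$ these are the $\eta$- and $\gamma$-symmetries of
\cite{ZNBC}. There $\eta_0,\eta_1,\eta_2$ span a copy of $\mathfrak{sl}_2$.
The derived series of \eqref{new} has zero intersection, so that algebra
contains no copy of $\mathfrak{sl}_2$. Hence, in case (ii) with some
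$m_i>1$, the algebra $\cS$ is not isomorphic to that of any single equation
$u_t=\sigma^{(j)}$.

The time-dependent equations also have a second family of symmetries when
$b=0$. Choose a time interval on which the roots $\xi_i(t)$ of $\Pi$ are
analytic, nonzero and of constant multiplicities. By \eqref{loew}, the
numbers $c_i=H(\xi_i(t),t)$ are constant.

\prop{5.3}{\it For any equation of type {\rm(B)} with $b=0$, the algebra
$\cS$ consists of the fields
\[
\sigma_{F_1(H)/\delta H}+K_{F_2(H)},
\]
where $F_1,F_2$ are polynomials and $F_1$ vanishes at every $c_i$.}

\pf We have $\cD(\delta H)=-(\delta a)\,\delta H$. So \eqref{det} says that
$v\,\delta H$ and $f$ belong to $\cI=\CC[H]$. Since $\delta H=-2x^l\Pi$, the
quotient $F_1(H)/\delta H$ lies in $\Lambda$ only if all $F_1(c_i)=0$.
Conversely, if these values vanish, then $\Pi$ divides $F_1(H)$ on the chosen
interval. The leading coefficient of $\Pi$ never vanishes, so the quotient
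and remainder of this division are analytic for all $t$. The remainder is
therefore identically zero. \eop

\vskip 12pt
\noindent{\bf Conclusion}

\smallskip
A combination of AL flows of order $l\ge1$ has infinitely many local
symmetries, or an infinite-dimensional algebra $\cS$, exactly when the
motion of its spectral parameter has a nonconstant Laurent polynomial first
integral. We have listed all such equations. With constant coefficients,
their non-isospectral parts are the single flows of \cite{ZNBC} and the
flows attached to the trees of Proposition 4.4, together with the binomials
of order one.

The statements about $\cS$ use only the relations \eqref{alg} and the
independence of the flows. After a rescaling of the $\sigma^{(j)}$, they
apply equally to the hierarchies of \cite{ZC,CDZ}. The statements about
local symmetries are proved here for the two-potential AL hierarchy only.
We have not considered nonlocal symmetries outside $\cS$, such as those
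built from eigenfunctions.

\vskip 20pt
\noindent{\bf Appendix: Proof of Proposition 3.2}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\smallskip
Let $G$ be a local symmetry of range $N$. By analyticity we may work on a
time interval where $a_l\ne0$. We test \eqref{sym} on a potential made of two
distant pieces, which interact through $X$ but not through $G$. Put
\[
J_i=\sum_nQ_{n+i}R_n,\qquad
J(\varphi)=\sum_i\varphi_iJ_i\quad(\varphi\in\Lambda).
\]

\smallskip\noindent{\it Step 1. Splitting.}
Let $u=u^-+u^+$, where the support of $u^+$ lies far to the right of that of
$u^-$. If $Y^\pm$ is supported near $u^\pm$, then \eqref{L} gives
\[
L(u)(Y^-+Y^+)=L(u^-)Y^-+L(u^+)Y^+-pK^{(0)}(u^+)-qK^{(1)}(u^+).
\]
Here $p,q$ are the sums \eqref{pq} for $u^-,Y^-$, taken over all $k$. For
$Y^-=\sigma^{(j)}(u^-)$, formula \eqref{lin} shows that their quadratic
parts are $2(j+1)J_{j+1}$ and $2jJ_j$. By induction on $j\ge0$,
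\[
\sigma^{(j)}(u)=\sigma^{(j)}(u^-)+\sigma^{(j)}(u^+)+K_{\beta_j}(u^+),
\qquad \beta_0=0,\quad \beta_{j+1}=z\beta_j-p-qz ,
\]
where the coefficients of $\beta_j$ are functions of $u^-$. The exchange
$Q\leftrightarrow R$ gives the same splitting for negative $j$. Solving the
recursion, we find for $j\geq1$
\begin{equation}
\beta_{\pm j}=-2jJ_{\pm j}-4\sum_{i=1}^{j-1}iJ_{\pm i}\,z^{\pm(j-i)}
+(\text{terms of higher degree in }u^-).
\label{beta}
\end{equation}

Thus $X(u)=X(u^-)+X(u^+)+K_\beta(u^+)$ with $\beta=\sum a_j\beta_j$, whereas
$G(u)=G(u^-)+G(u^+)$. Subtract \eqref{sym} at $u^-$ and at $u^+$ from
\eqref{sym} at $u$. The result is
\begin{equation}
\lb K_\beta,G\rb(u^+)+K_{\beta'[G]}(u^+)=0 ,
\label{split}
\end{equation}
where $\beta$ and $\beta'[G]$ are evaluated at $u^-$ and then held fixed.

Let $B$ be the quadratic part of $\beta$. For fixed $t$, let $\cB$ be the
space of Laurent polynomials spanned by the values of $B$. The $J_i$ are
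linearly independent, so $\cB$ is spanned by their coefficients in $B$. By
\eqref{beta}, the coefficient of $J_i$ is a polynomial in $z$ of degree
exactly $l-i$ if $1\le i\le l$, and a polynomial in $1/z$ if $i<0$. Hence
$\cB$ contains $1,z,\dots,z^{l-1}$, and its elements have top degree at most
$l-1$. If $l=1$, then $\cB=\CC$. The coefficient of $z^0$ in $B$ is
$-2J(\varphi^{(0)})$, where
\[
\varphi^{(0)}=\sum_j|j|\,a_jz^j .
\]

\smallskip\noindent{\it Step 2. A sequence of quadratic forms.}
Define $\varphi^{(s+1)}=\partial_t\varphi^{(s)}+\delta(a\varphi^{(s)})$. The
top degree of $\varphi^{(s)}$ is $(s+1)l$, and its top coefficient is a
nonzero multiple of $a_l^{s+1}$. From \eqref{lin},
\[
\partial_tJ(\varphi^{(s)})+J(\varphi^{(s)})'[X_1]=J(\varphi^{(s+1)}).
\]
If $G$ has no terms of degree below $k$, then
$\partial_tG_k=\lb X_1,G_k\rb$. This says that differentiation along $G_k$
commutes with the total time derivative along $u_t=X_1$. Therefore
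\begin{equation}
J(\varphi^{(0)})'[G_k]\equiv0\quad\Longrightarrow\quad
J(\varphi^{(s)})'[G_k]\equiv0\ \text{ for all } s\ge0.
\label{propag}
\end{equation}

\smallskip\noindent{\it Step 3. The linear part of $G$.}
Take the part of \eqref{split} which is quadratic in $u^-$ and linear in
$u^+$. With $C=B'[G_1]\in\cB$, it reads
\begin{equation}
\bigl[\diag(B(E),-B(E^{-1})),\,G_1\bigr]=-\diag(C(E),-C(E^{-1})).
\label{comm}
\end{equation}
At first this holds on sequences supported far to the right of $u^-$.
Translating $u^-$ to the left does not change $B$, and so by \eqref{comm}
it does not change $C$. Hence \eqref{comm} holds on the whole lattice. By
linearity, it holds for every $B\in\cB$ with some $C\in\cB$. Taking $B=1$
shows that $G_1=\diag(A,\tilde A)$, where $A$ and $\tilde A$ are scalar
difference operators.

We claim that $C$ is always zero. For $l=1$ this is clear, since $\cB=\CC$.
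Let $l\ge2$. Taking $B=z$ shows that $[E,A]$ has constant coefficients, so
$A=v(E)(2n+1)+f(E)$ for some $v,f\in\Lambda$. Then $C=-v\,\delta B$. If
$v\ne0$, the choice $B=z^{l-1}$ shows that $v$ has top degree $r\le0$. But the
linear part of \eqref{sym} gives $\cD v=v\,\delta a$, and the coefficient of
$z^{l+r}$ in this equation is $2(r-l)a_lv_r=0$, a contradiction. So $v=0$,
$A=f(E)$ and $C=0$.

The coefficient of $z^0$ in $C=0$ gives $J(\varphi^{(0)})'[G_1]=0$. By
\eqref{propag},
\begin{equation}
\varphi^{(s)}(E)\,A+\tilde A^{T}\varphi^{(s)}(E)=0,\qquad s\ge0 .
\label{transp}
\end{equation}
The operators $\varphi^{(s)}(E)$ are invertible as formal Laurent series in
$E^{-1}$. If $l=1$, then \eqref{transp} shows that $A$ commutes with the
constant coefficient series
\[
\varphi^{(0)}(E)^{-1}\varphi^{(1)}(E)=cE+\cdots,\qquad c\ne0 .
\]
The top term of the commutator shows that the top coefficient of $A$ is
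independent of $n$. Subtracting that term from $A$ and repeating, we get
$A=f(E)$ in this case too.

For every $l$, \eqref{transp} now gives $\tilde A=-f(E^{-1})$. So $G_1$ is the
linear part of $K_f$, and the linear part of \eqref{sym} gives $f\in\cI$.
After subtracting the local symmetry $K_f$, and enlarging $N$ if necessary,
we may assume that $G_1=0$.

\smallskip\noindent{\it Step 4. The nonlinear part of $G$.}
Suppose that $G\ne0$, and let $G_k=(g_n,\tilde g_n)^T$ be its lowest term, so
that $k\ge2$. The first term of \eqref{split} has no part linear in $u^+$.
Hence $\beta'[G]=0$, and the lowest term of this identity is $B'[G_k]=0$.
By \eqref{propag}, for $\varphi=\varphi^{(s)}$ with any $s$,
\begin{equation}
\sum_j\varphi_j\sum_n\bigl(R_{n-j}\,g_n+Q_{n+j}\,\tilde g_n\bigr)=0 .
\label{last}
\end{equation}
Choose $s$ so that the top degree $M$ of $\varphi$ exceeds $3N$.

Suppose that a monomial $\omega$ occurs in some $g_n$, and take the least
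such $n$. We compute the coefficient of $R_{n-M}\,\omega$ in \eqref{last}.
A monomial of $G_k$ cannot contain both $R_{n-M}$ and a factor of $\omega$,
since their sites are more than $2N$ apart. As $k\ge2$, the only
contributions come from the terms $R_{n'-j}\,g_{n'}$ in which $n'-j=n-M$ and
$\omega$ occurs in $g_{n'}$. Since $j\le M$, we have $n'\le n$, and so $n'=n$ and
$j=M$. The coefficient is therefore nonzero, which contradicts
\eqref{last}.

So all $g_n$ vanish. The same argument, with $Q_{n+M}\,\omega$ and the
greatest $n$, shows that all $\tilde g_n$ vanish. Thus $G_k=0$, contrary to
its choice, and hence $G=0$. \eop

\end{document}
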